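\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cat}{^\smallfrown}
\newcommand{\wsz}{wSz}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[The weak Szlenk index and Huff's problem]{The weak Szlenk index and Huff's renorming problem \\ with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Huff from 1980 in the negative: a Banach space whose weak Szlenk index is finite for every $\ee>0$ need not admit an equivalent uniformly Kadec--Klee norm. For each $q>1$ we give an example whose index is $O(\ee^{-q})$, and we prove that no example exists for $q=1$. The same spaces show that admitting an asymptotically uniformly convex norm is not a three space property.
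\end{abstract}

\maketitle

\section{Introduction}

A central use of ordinal indices is to decide when a Banach space has a good equivalent norm. The model is the theorem of Enflo \cite{E} and Pisier \cite{P}, in the form given to it by Lancien \cite{L1}: a space has an equivalent uniformly convex norm exactly when, for each $\ee>0$, finitely many rounds of removing slices of diameter at most $\ee$ exhaust its unit ball. In 1980 Huff \cite{H} introduced an asymptotic counterpart of uniform convexity, the uniform Kadec--Klee property. He observed that a space with such a norm has finite index for the derivation of Szlenk \cite{Sz}, taken in the weak topology, and he asked whether the converse holds.

For the $w^*$ topology of a dual space the answer is yes. This was proved in the separable case by Knaust, Odell, and Schlumprecht \cite{KOS}, with sharp estimates by Godefroy, Kalton, and Lancien \cite{GKL}, and in general by Raja \cite{R}. These theorems settle Huff's problem for reflexive spaces, and they underlie many of the applications of the Szlenk index; see \cite{L2,BL}. The $w^*$ theory has since been developed much further. Causey \cite{C} described the Szlenk index of an arbitrary $w^*$ compact set by weakly null trees and deduced sum, product, and three space estimates. Lancien, Proch\'azka, and Raja \cite{LPR} showed that taking convex hulls during the derivation does not change the index of a space. All of this work uses compactness. There are non-reflexive spaces with uniformly Kadec--Klee norms, such as $\ell_1$ and the predual of the James tree space \cite{G}, but as far as we know Huff's problem for general spaces has remained open.

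We show that the answer is no, even for a separable dual space whose dual is again separable. We also find the exact power of $1/\ee$ at which the answer changes: an index of order $\ee^{-1}$ forces an asymptotically uniformly convex renorming, and an index of order $\ee^{-q}$ with $q>1$ does not. The examples have three further features. Each is an extension of an asymptotically uniformly convex space by $\ell_q$, so the three space theorem for asymptotic smoothness \cite{BrL,C} has no analogue for asymptotic convexity. Each satisfies lower $\ell_q$ estimates on weakly null trees of infinite height. Finally, each is asymptotically midpoint uniformly convex.

The unit ball of our space contains finite bushes of arbitrary height in which two operations alternate: a weakly null step of fixed size, and a splitting of the resulting vector into an average of many others. Every convex function which increases along weakly null steps is unbounded on these bushes. On the other hand, each such step spreads a unit of mass over many nodes, and a suitable non-convex function detects this and keeps the index finite. The ingredients are a variation norm in the style of James \cite{J}, a unit ball generated by the branches of a tree, and a sum of increasingly twisted pieces as in \cite{ELP}.

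\section{Definitions and the main theorem}

All Banach spaces are real, and subspaces are closed unless they are called dense. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\cof(X)$ for the set of subspaces of finite codimension. For a set $\Lambda$, $c_{00}(\Lambda)$ is the space of finitely supported real functions on $\Lambda$, and $\|\cdot\|_p$ is the $\ell_p$ norm. If $a\in c_{00}(\Lambda)$ and $L\subset\Lambda$, then $a(L)=\sum_{t\in L}a(t)$. For finite sequences, $|t|$ is the length of $t$, $s\cat t$ is the concatenation, and $s\preceq t$ means that $s$ is an initial segment of $t$.

For a bounded set $A\subset X$ and $\ee>0$, put
$$\sigma_\ee(A)=\{x\in A: \diam(A\cap V)>\ee \text{ for every weak neighborhood } V \text{ of } x\}.$$
If $A$ is weakly closed, so is $\sigma_\ee(A)$. We iterate this derivation, taking intersections at limit ordinals, and let $\wsz_\ee(X)$ be the least ordinal $\xi$ with $\sigma_\ee^\xi(B_X)=\varnothing$, or $\infty$ if there is none. The \emph{weak Szlenk index}, also called the weak fragmentability index, is $\wsz(X)=\sup_{\ee>0}\wsz_\ee(X)$.

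The norm of $X$ is \emph{uniformly Kadec--Klee} (UKK) if for every $\ee>0$ there is $\delta>0$ such that the weak limit of any weakly convergent, $\ee$-separated sequence in $B_X$ has norm at most $1-\delta$. It is \emph{asymptotically uniformly convex} (AUC) \cite{JLPS} if for every $\tau>0$,
$$\overline\delta_X(\tau)=\inf_{x\in S_X}\ \sup_{H\in\cof(X)}\ \inf_{h\in S_H}\|x+\tau h\|-1>0.$$
It is AUC of \emph{power type} $q$ if $\overline\delta_X(\tau)\geqslant c\tau^q$ on $(0,1)$ for some $c>0$. An AUC norm is UKK, and it makes $\wsz_\ee(X)$ finite for every $\ee$.

Huff defined his derivation by keeping the weak limits of $\ee$-separated sequences in $A$. For weakly closed $A$ these limits lie in $\sigma_{\ee/2}(A)$, so his index is finite whenever ours is. Part (i) below therefore answers both the sequential and the topological form of his question.

\begin{theorem}\label{main}
\begin{enumerate}[(i)]
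\item For every $1<q<\infty$ there are a separable dual Banach space $X$, with $X^*$ separable, and a constant $C$ such that
$$\wsz_\ee(X)\leqslant C\ee^{-q}\qquad(0<\ee<1),$$
while no equivalent norm on $X$ is UKK. In particular, no equivalent norm on $X$ is AUC.
\item If $X$ is any Banach space such that $\wsz_\ee(X)\leqslant C\ee^{-1}$ for some $C$ and all $0<\ee<1$, then $X$ has an equivalent AUC norm.
\end{enumerate}
\end{theorem}

We prove (i) in Section \ref{structures} and (ii) in Section \ref{endpoint}. Twice we will use the standard fact that a dense linear subspace of a Banach space meets every subspace of finite codimension in a dense set.

\section{Branching structures}\label{structures}

Fix $1<q<\infty$ and $n\in\nn$, and choose $N\in\nn$ with $nN^{1-q}\leqslant1$. We construct a space $X_n$, and the example will be the $\ell_q$ sum of these spaces. The constants
$$\gamma=\min\{1,q-1\}^{-1/q},\qquad K=2+\gamma,\qquad c=(3+\gamma)^{-q}$$
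depend only on $q$.

Let $T$ be the tree of all sequences of length at most $n$ in $\nn\times\{1,\ldots,N\}$, and let $T_+=T\setminus\{\varnothing\}$. The \emph{pattern} $\pi(t)$ of $t\in T$ is the sequence of second coordinates of its terms. There are only finitely many patterns. A \emph{group} with \emph{parent} $f$ is a set of the form $\{f\cat(i,j):1\leqslant j\leqslant N\}$, where $|f|<n$ and $i\in\nn$. The groups partition $T_+$, the members of a group have distinct patterns, and each $f$ with $|f|<n$ is the parent of infinitely many groups. Enumerate the groups as $G_1,G_2,\ldots$ so that the parent of $G_m$ belongs to $F_{m-1}$, where
$$F_m=\{\varnothing\}\cup G_1\cup\cdots\cup G_m\qquad(m\geqslant0).$$
Each $F_m$ is a finite subtree.

Let $r_m(t)$ be the longest initial segment of $t$ in $F_m$. We call $r_m^{-1}(f)$ the \emph{fiber} over $f\in F_m$. An \emph{$m$-cell} is a non-empty set of the form
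$$\{t\in T\setminus F_m: r_m(t)=f,\ \pi(t)=p\},$$
and $p$ is its pattern. There are finitely many $m$-cells, and they partition $T\setminus F_m$. If $l\leqslant m$, every $m$-cell is contained in an $l$-cell with the same pattern.

For $v\in c_{00}(T_+)$ and $0\leqslant l<m$, define
$$\|v\|_\pi^q=\sum_p\Bigl(\sum_{\pi(t)=p}|v(t)|\Bigr)^q,\qquad [v]_{l,m}^q=\sum_p\Bigl(\sum_{C}|v(C\cap F_m)|\Bigr)^q,$$
where $p$ runs over all patterns and $C$ over the $l$-cells with pattern $p$. Put
$$\|v\|_E^q=\sup\Bigl\{\sum_{i=1}^k[v]_{l_i,m_i}^q: k\in\nn,\ 0\leqslant l_1<m_1\leqslant l_2<m_2\leqslant\cdots\leqslant l_k<m_k\Bigr\},$$
and let $E$ be the completion of $c_{00}(T_+)$ in this norm. Let $P_m$ be multiplication by the indicator of $F_m$, and let $Q_m=I-P_m$. For each cell $C$, the functional $v\mapsto v(C)$ has norm at most $1$. Let $E_m\in\cof(E)$ consist of those $v$ such that $P_mv=0$ and $v(C)=0$ for all $m$-cells $C$.

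\begin{lemma}\label{base}
Let $v\in c_{00}(T_+)$ and $m\geqslant 0$.
\begin{enumerate}[(i)]
\item $\|v\|_q\leqslant\|v\|_E\leqslant\|v\|_\pi$.
\item $\|v\|_E^q\geqslant\|P_mv\|_E^q+\|Q_mv\|_E^q$.
\item $E^*$ is separable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since the members of $G_m$ have distinct patterns, $[v]_{m-1,m}=\|v1_{G_m}\|_q$. This gives the first inequality. The second holds because $[v]_{l,m}\leqslant\|v1_{F_m\setminus F_l}\|_\pi$ and $\|\cdot\|_\pi^q$ is superadditive on disjointly supported vectors.

(ii) We have $[P_mv]_{l,l'}=[v]_{l,\min\{l',m\}}$ if $l<m$, and $[P_mv]_{l,l'}=0$ otherwise. Since $m$-cells refine $l$-cells for $l\leqslant m$, we also have $[Q_mv]_{l,l'}\leqslant[v]_{\max\{l,m\},l'}$ if $l'>m$, and $[Q_mv]_{l,l'}=0$ otherwise. Thus a family of intervals for $P_mv$ and one for $Q_mv$ combine into a single family for $v$.

(iii) Let $W\subset E^*$ be the closed span of the coordinate functionals and the sums over cells. It is separable and contains $E_m^\perp$ for every $m$. Suppose that some $\varphi\in E^*$ has distance greater than $1$ from $W$. Then $\|\varphi|_{E_m}\|>1$ for every $m$. We can therefore choose $m_0<m_1<\cdots$ and vectors $v_k\in E_{m_{k-1}}$, supported in $F_{m_k}$, with $\|v_k\|_E\leqslant1$ and $\varphi(v_k)>1$.

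If $l\leqslant m_{k-1}$ and $l'\geqslant m_k$, then $[v_k]_{l,l'}=0$, because the sum of $v_k$ over an $l$-cell is a sum of its sums over $m_{k-1}$-cells. Hence $[v_k]_{l,l'}$ can be non-zero only when $l$ or $l'$ lies strictly between $m_{k-1}$ and $m_k$. For given $l,l'$ this happens for at most two values of $k$. It follows that
$$\|v_1+\cdots+v_M\|_E^q\leqslant2^{q-1}M\qquad(M\in\nn).$$
This contradicts $\varphi(v_1+\cdots+v_M)>M$ for large $M$. So $W=E^*$.
\end{proof}

Define $J:c_{00}(T)\to c_{00}(T_+)$ and $S:c_{00}(T_+)\to c_{00}(\nn)$ by
$$(Ja)(s)=\sum_{t\succeq s}a(t),\qquad (Sv)(k)=v(G_k).$$
Thus $J$ sends the unit vector at $t$ to the indicator of the branch ending at $t$. For $x=(y,z)\in c_{00}(\nn)\oplus c_{00}(T_+)$ and $a\in c_{00}(T)$, put
$$\Theta(a,x)=\|a\|_1^q+\|y-SJa\|_q^q+\|z-Ja\|_E^q,\qquad \|x\|=\inf_a\Theta(a,x)^{1/q}.$$
Both $\|SJa\|_q$ and $\|Ja\|_E$ are at most $n\|a\|_1$. So $\|\cdot\|$ extends to an equivalent norm on $\ell_q\oplus E$, with constants depending on $n$. We call this Banach space $X_n$.

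On $\ell_q$, let $P_m$ be the projection onto the first $m$ coordinates and let $Q_m=I-P_m$. These operators then act coordinatewise on $X_n$, and $SP_m=P_mS$. Put
$$H_m=Q_m\ell_q\oplus E_m\in\cof(X_n).$$
When $m$ is understood, the \emph{collapse} of $a\in c_{00}(T)$ is the function $\bar a$ supported in $F_m$ with $\bar a(f)=a(r_m^{-1}(f))$. It satisfies $\|\bar a\|_1\leqslant\|a\|_1$ and $J\bar a=P_mJa$. For finitely supported $x=(y,z)$, Lemma \ref{base}(ii) therefore gives
\begin{equation}\label{collapse}
\Theta(a,x)-\Theta(\bar a,P_mx)\geqslant(\|a\|_1-\|\bar a\|_1)^q+\|Q_m(y-SJa)\|_q^q+\|Q_m(z-Ja)\|_E^q.
\end{equation}
In particular, $\|P_m\|\leqslant1$ on $X_n$.

To measure how widely $a$ is spread, put
$$D(a)=\|a\|_1^q-\|a\|_q^q,\qquad \Gamma_m(a)=\sum_{f\in F_m}D\bigl(a1_{r_m^{-1}(f)}\bigr).$$
Differentiation shows that $D(a)$, and hence $\Gamma_m(a)$, is non-decreasing in each $|a(t)|$. Let $a_*(f)=\|a1_{r_m^{-1}(f)}\|_1$ for $f\in F_m$. Then $D(a)=D(a_*)+\Gamma_m(a)$ and $|\bar a|\leqslant a_*$, so
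\begin{equation}\label{spread}
D(\bar a)+\Gamma_m(a)\leqslant D(a)\leqslant\|a\|_1^q.
\end{equation}

The next lemma says that the sum of $Ja$ over a group can be much larger than its individual terms only where $a$ spreads out.

\begin{lemma}\label{split}
For $a\in c_{00}(T)$ and $m\geqslant0$,
$$\|SQ_mJa\|_q\leqslant\|Q_mJa\|_q+\gamma\,\Gamma_m(a)^{1/q}.$$
Consequently, for all $y\in\ell_q$,
\begin{equation}\label{copy}
K^{-1}\|y\|_q\leqslant\|(y,0)\|\leqslant\|y\|_q.
\end{equation}
\end{lemma}

\begin{proof}
For $s\in T$, let $A(s)$ be the sum of $|a(t)|$ over those $t\succeq s$ in the same fiber as $s$. For $s\notin F_m$ all extensions of $s$ lie in that fiber, so $|Ja(s)|\leqslant A(s)$. For $k>m$, let $\beta_k=\sum_{s\in G_k}A(s)$, and let $s_k$ maximize $A$ on $G_k$. Then
$$|(SJa)(k)|\leqslant|Ja(s_k)|+(\beta_k-A(s_k)).$$
Since $1-\theta^{q-1}\geqslant\gamma^{-q}(1-\theta)$ for $0\leqslant\theta\leqslant1$,
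$$\beta_k^q-\sum_{s\in G_k}A(s)^q\geqslant\beta_k\bigl(\beta_k^{q-1}-A(s_k)^{q-1}\bigr)\geqslant\gamma^{-q}(\beta_k-A(s_k))^q.$$

For each $s\in T$, $A(s)$ equals $|a(s)|$ plus the sum of $\beta_k$ over those $k>m$ for which $G_k$ has parent $s$. The sum of the corresponding $\beta_k^q$ is therefore at most $A(s)^q-|a(s)|^q$. Summing over $s\in T$ gives
$$\sum_{k>m}\Bigl(\beta_k^q-\sum_{s\in G_k}A(s)^q\Bigr)\leqslant\sum_{f\in F_m}A(f)^q-\|a\|_q^q=\Gamma_m(a).$$
The first assertion now follows from Minkowski's inequality.

Taking $m=0$, we obtain for finitely supported $y$ and every $a$ that
$$\|y\|_q\leqslant\|y-SJa\|_q+\|Ja\|_E+\gamma\|a\|_1\leqslant K\,\Theta(a,(y,0))^{1/q}.$$
This is the left side of \eqref{copy}. For the right side, take $a=0$.
\end{proof}

To handle cancellation between positive and negative coefficients, we use an elementary case of the max-flow min-cut principle.

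\begin{lemma}\label{flow}
Let $\mathcal L$ be a finite family of subsets of $T$, any two of which are nested or disjoint. Let $a^+,a^-\in c_{00}(T)$ be non-negative. Then there is $d$ with $0\leqslant d\leqslant a^+$ and $\|a^+-d\|_1\leqslant\|a^-\|_1$ such that
$$d(L)\leqslant\max\{a^+(L)-a^-(L),0\}\qquad(L\in\mathcal L).$$
\end{lemma}

\begin{proof}
Among all $d$ with $0\leqslant d\leqslant a^+$ which satisfy the displayed constraints, choose one maximizing $\|d\|_1$. Call $L\in\mathcal L$ tight if its constraint is an equality. By maximality, $d(t)=a^+(t)$ whenever $t$ lies in no tight set. The maximal tight sets are disjoint, and each of them satisfies $a^+(L)-d(L)\leqslant a^-(L)$. Summing these inequalities finishes the proof.
\end{proof}

The following lemma is the main step. It describes every perturbation in $H_m$, up to an error controlled by the increase of $\Theta$.

\begin{lemma}\label{key}
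Let $x=P_mx\in X_n$, let $h\in H_m$ be finitely supported, and let $a\in c_{00}(T)$. Define $\Delta\geqslant0$ by
$$\Delta^q=\Theta(a,x+h)-\Theta(\bar a,x),$$
and choose signs $\theta_f\in\{\pm1\}$ with $\theta_f\bar a(f)\geqslant0$ for $f\in F_m$. Then there is $a^\circ\in c_{00}(T)$ such that
\begin{enumerate}[(i)]
\item $|a^\circ|\leqslant|a|$, $\|a-a^\circ\|_1\leqslant\Delta$, and $\theta_fa^\circ\geqslant0$ on the fiber over each $f\in F_m$;
\item $\|Q_mJa^\circ\|_q\leqslant\Delta$;
\item $\|h-(SQ_mJa^\circ,0)\|\leqslant2\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r_m$, $Q=Q_m$, and $x+h=(y,z)$. Put $u=y-SJa$, $v=z-Ja$, and $\kappa=\|a\|_1-\|\bar a\|_1$. By \eqref{collapse},
\begin{equation}\label{delta}
\kappa^q+\|Qu\|_q^q+\|Qv\|_E^q\leqslant\Delta^q.
\end{equation}
Moreover,
$$h=Q(x+h)=(SQJa+Qu,\ QJa+Qv).$$
Since $h\in H_m$, it follows that $(Ja)(C)=-(Qv)(C)$ for every $m$-cell $C$.

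Let $a^\pm(t)=\max\{\pm\theta_{r(t)}a(t),0\}$. By the choice of signs, $2\|a^-\|_1=\kappa$. For the $m$-cell $C$ with pattern $p$ in the fiber over $f$, put
$$\widehat C=\{t\in T:r(t)=f,\ p\preceq\pi(t)\}.$$
These are exactly the nodes with an initial segment in $C$, and that segment is unique. Thus $(Jb)(C)=b(\widehat C)$ for every $b\in c_{00}(T)$. Any two of the sets $\widehat C$ are nested or disjoint. Apply Lemma \ref{flow} to this family to obtain $d$, and set $a^\circ(t)=\theta_{r(t)}d(t)$. Then
$$\|a-a^\circ\|_1=\|a^+-d\|_1+\|a^-\|_1\leqslant\kappa,$$
and (i) follows.

Each $\widehat C$ lies in a single fiber, so
$$\sum_{s\in C}|Ja^\circ(s)|=d(\widehat C)\leqslant|a(\widehat C)|=|(Qv)(C)|.$$
Choose $M>m$ so that $F_M$ contains the support of $v$. Then
$$\|QJa^\circ\|_q\leqslant\|QJa^\circ\|_E\leqslant\|QJa^\circ\|_\pi\leqslant[Qv]_{m,M}\leqslant\|Qv\|_E,$$
which gives (ii).

Finally, let $a'=a-a^\circ$ and $b=a'-\overline{a'}$. Then $Jb=QJa'$, $\|b\|_1\leqslant2\kappa$, and
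$$h-(SQJa^\circ,0)=(SJb+Qu,\ Jb+QJa^\circ+Qv).$$
Using $b$ in the definition of the norm, we obtain
$$\|h-(SQJa^\circ,0)\|^q\leqslant(2\kappa)^q+\|Qu\|_q^q+(2\|Qv\|_E)^q.$$
By \eqref{delta}, this proves (iii).
\end{proof}

For finitely supported $x\in X_n$, define
$$\Psi_n(x)=\inf_a\bigl(\Theta(a,x)+D(a)\bigr).$$
Then $\|x\|^q\leqslant\Psi_n(x)\leqslant2\|x\|^q$.

\begin{lemma}\label{gain}
If $x=P_mx\in X_n$ and $h\in H_m$ is finitely supported, then
$$\Psi_n(x+h)\geqslant\Psi_n(x)+c\|h\|^q.$$
\end{lemma}

\begin{proof}
Fix $a$, and let $\Delta$ and $a^\circ$ be as in Lemma \ref{key}. By that lemma, Lemma \ref{split}, and the monotonicity of $\Gamma_m$,
$$\|h\|\leqslant2\Delta+\|SQ_mJa^\circ\|_q\leqslant3\Delta+\gamma\,\Gamma_m(a)^{1/q}.$$
Hence $c\|h\|^q\leqslant\Delta^q+\Gamma_m(a)$. By \eqref{spread},
$$\Theta(a,x+h)+D(a)\geqslant\Theta(\bar a,x)+D(\bar a)+\Delta^q+\Gamma_m(a)\geqslant\Psi_n(x)+c\|h\|^q.$$
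Now take the infimum over $a$.
\end{proof}

We next exhibit the bushes. Let $(e_k)$ be the unit vector basis of $\ell_q$.

\begin{lemma}\label{bush}
There are vectors $(x_t)_{t\in T}$ in $2B_{X_n}$, with $x_\varnothing=0$, such that whenever $G_k$ has parent $t$,
$$x_t+(e_k,0)=\frac1N\sum_{s\in G_k}x_s.$$
\end{lemma}

\begin{proof}
For $s\in T_+$, let $G_{k(s)}$ be the group containing $s$. Put
$$x_t=\sum_{\varnothing\neq s\preceq t}\Bigl(e_{k(s)},\ 1_{\{s\}}-\frac1N1_{G_{k(s)}}\Bigr).$$
The averaging identity is immediate. With $a=1_{\{t\}}$, we have $x_t=(SJa,Ja-g)$, where $g$ takes the value $1/N$ at $|t|N$ nodes with distinct patterns and vanishes elsewhere. So $\|g\|_E^q\leqslant\|g\|_\pi^q\leqslant nN^{1-q}\leqslant1$, and $\Theta(a,x_t)\leqslant2$.
\end{proof}

We now let $n$ vary and define
$$X=\Bigl(\bigoplus_{n=1}^\infty X_n\Bigr)_{\ell_q}.$$
Let $X_{00}$ be the dense subspace of vectors with finitely many non-zero components, each of them finitely supported. Given $x=(x_n)\in X_{00}$, choose $n_0$ and $m$ so that $x_n=0$ for $n>n_0$ and $P_mx_n=x_n$ for all $n$. Put
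$$H(x)=\{h\in X: h_n\in H_m\subset X_n\text{ for all }n\leqslant n_0\}\in\cof(X).$$

\begin{proposition}\label{potential}
There is a function $\Psi:X\to[0,\infty)$, Lipschitz on bounded sets, such that $\|x\|^q\leqslant\Psi(x)\leqslant2\|x\|^q$ and
\begin{equation}\label{net}
\liminf_\lambda\Psi(x+h_\lambda)\geqslant\Psi(x)+c\liminf_\lambda\|h_\lambda\|^q
\end{equation}
for every $x\in X$ and every bounded, weakly null net $(h_\lambda)$ in $X$.
\end{proposition}

\begin{proof}
On $X_{00}$, put $\Psi(x)=\sum_n\Psi_n(x_n)$. This is the infimum, over finitely non-zero sequences $a=(a_n)$, of
$$M(a,x)^q+\sum_n\|a_n\|_1^q-\sum_n\|a_n\|_q^q,\qquad\text{where } M(a,x)^q=\sum_n\Theta(a_n,x_n).$$
The three terms are $q$th powers of seminorms of the pair $(a,x)$, each dominated by $M$. Their signed sum is therefore Lipschitz with respect to $M$ on $M$-bounded sets.

Given $x,x'\in X_{00}$ and $\eta>0$, choose $a$ within $\eta$ of optimal for $\Psi(x)$, so that $M(a,x)^q\leqslant2\|x\|^q+\eta$. Choose $b$ with $M(b,x'-x)\leqslant\|x'-x\|+\eta$. Using $a+b$ to estimate $\Psi(x')$ and letting $\eta\to0$, we see that $\Psi$ is Lipschitz on bounded sets. Hence it extends to $X$, with the same bounds.

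Let $x\in X_{00}$ and $h\in H(x)\cap X_{00}$. Apply Lemma \ref{gain} for $n\leqslant n_0$, and use $\Psi_n(h_n)\geqslant\|h_n\|^q$ for $n>n_0$. This gives $\Psi(x+h)\geqslant\Psi(x)+c\|h\|^q$, and by density the same holds for all $h\in H(x)$. The distance from a weakly null net to $H(x)$ tends to zero, so \eqref{net} holds for $x\in X_{00}$. The Lipschitz property extends it to all $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Each $X_n$ is isomorphic to $\ell_q\oplus E$, so Lemma \ref{base}(iii) shows that $X^*$ is separable. The projections $P_m$ define a monotone finite dimensional decomposition of $X_n$, which is boundedly complete by Lemma \ref{base}(ii). So each $X_n$ is isometric to a dual space, and hence so is $X$.

If $x\in\sigma_\ee(A)$, there is a net in $A$ which converges weakly to $x$ and stays at distance greater than $\ee/2$ from $x$. By \eqref{net},
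$$\Psi(x)\leqslant\sup_A\Psi-c(\ee/2)^q.$$
Since $0\leqslant\Psi\leqslant2$ on $B_X$, the set $\sigma_\ee^j(B_X)$ is empty as soon as $jc(\ee/2)^q>2$. This proves the estimate for $\wsz_\ee(X)$.

Suppose now that $|\cdot|$ is a UKK norm on $X$ with $\|\cdot\|\leqslant|\cdot|\leqslant L\|\cdot\|$. Let $\delta\in(0,1)$ correspond to $\ee=1/(2KL)$ in the definition of UKK. Fix $n$, let $(x_t)$ be the bush in $X_n\subset X$ from Lemma \ref{bush}, and put
$$\rho_j=\sup_{|t|=j}|x_t|\leqslant2L\qquad(1\leqslant j\leqslant n).$$
Let $t$ have length $j<n$. As $G_k$ runs through the groups with parent $t$, the vectors $x_t+(e_k,0)$ have $|\cdot|$ norm at most $\rho_{j+1}$, by the averaging identity. By \eqref{copy}, they converge weakly to $x_t$, are $1/K$-separated, and lie at distance at least $1/K$ from $x_t$.

Taking $t=\varnothing$ gives $\rho_1\geqslant1/K$. For $1\leqslant j<n$, divide the sequence by $\rho_{j+1}$ and apply the UKK property to obtain $\rho_j\leqslant(1-\delta)\rho_{j+1}$. Therefore
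$$1/K\leqslant2L(1-\delta)^{n-1}.$$
This is false for large $n$.
\end{proof}

\section{Linear growth of the index}\label{endpoint}

In this section only, $X$ denotes an arbitrary space satisfying the hypothesis of Theorem \ref{main}(ii). After enlarging $C$ and rescaling, that hypothesis takes the form
\begin{equation}\label{linear}
\sigma_\ee^j(RB_X)\neq\varnothing\quad\Longrightarrow\quad j\ee\leqslant CR\qquad(j\in\nn,\ \ee,R>0).
\end{equation}
We agree that $\sigma_0(A)=A$. The following properties are immediate from the definition:
\begin{enumerate}[(a)]
\item $\sigma_\ee(A)+A'\subset\sigma_\ee(A+A')$.
\item $\sigma_\ee(A)\cap V=\sigma_\ee(A\cap V)$ for weakly open $V$.
\item $\sigma_\ee(\bigcup_iA_i)\subset\bigcup_i\sigma_{\ee/2}(A_i)$ for finitely many weakly closed sets $A_i$.
\end{enumerate}

The point of linear growth is that many small steps can be merged into one step of comparable total size. The first part of the next lemma is the weak analogue of summability of the Szlenk index \cite{KOS,GKL}.

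\begin{lemma}\label{merge}
Let $C_1=2C^2$, let $\ee_1,\ldots,\ee_k\geqslant0$, and put $\ee=\sum_l\ee_l$.
\begin{enumerate}[(i)]
\item If $\sigma_{\ee_1}\cdots\sigma_{\ee_k}(RB_X)\neq\varnothing$, then $\ee\leqslant C_1R$.
\item For every bounded $A$, $\sigma_{\ee_1}\cdots\sigma_{\ee_k}(A)\subset\sigma_{\ee/(2C_1)}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that all $\ee_l$ are positive. If $x\in A\setminus\sigma_\tau(A)$, there is a weakly open $V\ni x$ with $A\cap V\subset x+\tau B_X$. By (b) and \eqref{linear}, it follows that
\begin{equation}\label{equal}
\sigma_\delta^j(A)\subset\sigma_\tau(A)\qquad\text{whenever } j\delta>C\tau.
\end{equation}

Let $A^{[M]}=\frac1M(A+\cdots+A)$, with $M$ summands. Applying (a) $M$ times gives
$$(\sigma_{\ee_l}(A))^{[M]}\subset\sigma_{\ee_l/M}^M(A^{[M]}).$$
Fix $\tau>0$ and take $M$ so large that $\ee_l/M\leqslant C\tau$ for all $l$. For each $l$ there is an integer $j$ with $C\tau<j\ee_l/M\leqslant2C\tau$. Grouping the $M$ derivations into blocks of length $j$ and using \eqref{equal}, we obtain
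$$(\sigma_{\ee_l}(A))^{[M]}\subset\sigma_\tau^{\lfloor\ee_l/(2C\tau)\rfloor}(A^{[M]}).$$
Since $(RB_X)^{[M]}=RB_X$, the hypothesis of (i) and \eqref{linear} give
$$\tau\sum_l\lfloor\ee_l/(2C\tau)\rfloor\leqslant CR.$$
Letting $\tau\to0$ proves (i). Part (ii) follows from (i) and (b), just as \eqref{equal} followed from \eqref{linear} and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\eta=1/(2C_1)$ and $\beta=1/(8C_1^2)$. For $k\geqslant0$, put
$$\phi_k(x)=\inf\Bigl\{R-\eta\sum_{l=1}^k\ee_l: R>0,\ \ee_l\geqslant0,\ x\in\sigma_{\ee_1}\cdots\sigma_{\ee_k}(RB_X)\Bigr\}.$$
By Lemma \ref{merge}(i), each quantity in the infimum is at least $R/2$. Hence $\phi_k(x)\geqslant\|x\|/2$.

Define $\psi_0=\|\cdot\|$ and
$$\psi_{k+1}(x)=\inf\sum_i(R_i-\beta\delta_i),$$
where the infimum is over all finite decompositions $x=\sum_ix_i$ and all $R_i>0$, $\delta_i\geqslant0$ with $x_i\in\sigma_{\delta_i}(\{\psi_k\leqslant R_i\})$. We claim that $\psi_k$ is a norm and that $\psi_k\geqslant\phi_k$. This is clear for $k=0$. Assume it for $k$. Then $\psi_{k+1}$ is subadditive, homogeneous, and at most $\psi_k$, so only the lower bound needs proof.

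Fix a decomposition as above, and let $R=\sum_iR_i$ and $\delta=\sum_i\delta_i$. By (a), the convexity of $\psi_k$, and Lemma \ref{merge}(ii),
$$x\in\sigma_{\delta/(2C_1)}(\{\psi_k\leqslant R\})\subset\sigma_{\delta/(2C_1)}(\{\phi_k\leqslant R\}).$$
Let $\alpha>0$. The set $\{\phi_k\leqslant R\}$ is covered by finitely many weakly closed sets $\sigma_{\ee_1}\cdots\sigma_{\ee_k}(R'B_X)$ with $R'-\eta\sum_l\ee_l\leqslant R+\alpha$. Indeed, nearly optimal parameters are bounded by Lemma \ref{merge}(i), and we may round $R'$ up and each $\ee_l$ down to a fine grid. By (c), $x\in\sigma_{\delta/(4C_1)}(A)$ for one of these sets $A$. So
$$\phi_{k+1}(x)\leqslant R+\alpha-\frac{\eta\delta}{4C_1}=R+\alpha-\beta\delta,$$
which proves the claim. In particular, $\frac12\|\cdot\|\leqslant\psi_{k+1}\leqslant\psi_k\leqslant\|\cdot\|$.

Let $(h_\lambda)$ be a bounded, weakly null net with $\|h_\lambda\|>\ee$ for all $\lambda$. If $R>\liminf_\lambda\psi_k(x+h_\lambda)$, then $x\in\sigma_\ee(\{\psi_k\leqslant R\})$. Therefore
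$$\liminf_\lambda\psi_k(x+h_\lambda)\geqslant\psi_{k+1}(x)+\beta\ee.$$
Averaging, the norms $\nu_k=\frac1k\sum_{l<k}\psi_l$ satisfy
$$\liminf_\lambda\nu_k(x+h_\lambda)\geqslant\nu_k(x)+\beta\ee-\|x\|/k.$$

Put $\nu=\sum_{k\geqslant1}2^{-k}\nu_k$, so that $\frac12\|\cdot\|\leqslant\nu\leqslant\|\cdot\|$. Suppose that $\nu(x)=1$ and that $(h_\lambda)$ is weakly null with $\nu(h_\lambda)=\tau>0$. Take $\ee=\tau/2$ and $k\geqslant8/(\beta\tau)$. The last inequality, together with the weak lower semicontinuity of the other summands, gives
$$\liminf_\lambda\nu(x+h_\lambda)\geqslant1+2^{-k}\beta\tau/4.$$
Every bounded net $(h_H)_{H\in\cof(X)}$ with $h_H\in H$ is weakly null. Hence the AUC modulus of $\nu$ at $\tau$ is at least $2^{-k}\beta\tau/4$.
\end{proof}

\section{Lower estimate applications}

From now on, $1<q<\infty$ and $X$ is the space constructed in Section \ref{structures}.

\subsection{Subspaces and quotients}

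The space $X$ can be assembled from two AUC spaces.

\begin{theorem}\label{three}
There is a subspace $Y$ of $X$, isomorphic to $\ell_q$, such that the quotient norm on $X/Y$ is AUC of power type $q$. Consequently, neither admitting an equivalent AUC norm nor admitting an equivalent UKK norm is a three space property. This remains so when the subspace is required to be a Hilbert space.
\end{theorem}

\begin{remark}
Brooker and Lancien \cite{BrL} proved that having Szlenk index at most $\omega$ is a three space property, and Causey \cite{C} gave a proof by weakly null trees. By duality and \cite{R}, admitting an AUC norm is therefore a three space property among reflexive spaces. Theorem \ref{three} shows that reflexivity cannot be replaced here by the Radon--Nikod\'ym property of both the space and its dual.
\end{remark}

\begin{proof}
Let $Y_n=\ell_q\oplus\{0\}\subset X_n$ and $Y=(\bigoplus_nY_n)_{\ell_q}$. By \eqref{copy}, $Y$ is isomorphic to $\ell_q$. Moreover, $X/Y$ is isometric to $(\bigoplus_nZ_n)_{\ell_q}$, where $Z_n=X_n/Y_n$ is $E$ with the equivalent norm $\|z\|_{Z_n}=\inf_y\|(y,z)\|$.

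Let $z=P_mz$, and let $g\in E_m$ be finitely supported. Fix $y\in c_{00}(\nn)$ and $a\in c_{00}(T)$, and apply Lemma \ref{key} to $x=(P_my,z)$ and $h=(Q_my,g)$. Part (iii) of that lemma gives $\|g\|_{Z_n}\leqslant2\Delta$. Hence
$$\Theta(a,(y,z+g))=\Theta(\bar a,x)+\Delta^q\geqslant\|z\|_{Z_n}^q+2^{-q}\|g\|_{Z_n}^q.$$
Taking the infimum over $y$ and $a$, and then using density, we obtain
$$\|z+g\|_{Z_n}^q\geqslant\|z\|_{Z_n}^q+2^{-q}\|g\|_{Z_n}^q\qquad(g\in E_m).$$
Sum these inequalities over $n$ as in Proposition \ref{potential}. For each finitely supported $z\in X/Y$, we get the same inequality for all $g$ in a subspace of finite codimension. Such $z$ are dense, so
$$\overline\delta_{X/Y}(\tau)\geqslant(1+2^{-q}\tau^q)^{1/q}-1.$$
The remaining assertions follow from Theorem \ref{main}(i), with $q=2$ for the last one.
\end{proof}

\subsection{Weakly null trees and convex hulls}

A \emph{normalized weakly null tree} in $X$ is a family of unit vectors $(g_s)$, indexed by the non-empty finite sequences in $\nn$, such that $(g_{s\cat i})_{i=1}^\infty$ is weakly null for every finite sequence $s$. Let $\kappa_\ee(A)$ be the closed convex hull of $\sigma_\ee(A)$. The \emph{convex weak Szlenk index} is defined like $\wsz$, with $\kappa_\ee$ in place of $\sigma_\ee$.

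\begin{theorem}\label{trees}
\begin{enumerate}[(i)]
\item Every normalized weakly null tree in $X$ has an infinite branch $(g_k)_{k=1}^\infty$ such that
$$\Bigl\|\sum_k\alpha_kg_k\Bigr\|^q\geqslant\frac c4\sum_k|\alpha_k|^q\qquad\text{for all }(\alpha_k)\in c_{00}(\nn).$$
\item $\wsz(X)=\omega$, while the convex weak Szlenk index of $X$ is greater than $\omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
In a separable reflexive space, the estimate in (i) implies the existence of an equivalent AUC norm \cite{KOS}. In the $w^*$ setting, the Szlenk index of a space equals its convex version; see \cite{GKL} for index $\omega$ and \cite{LPR} in general. Both weak indices are among those studied by Basset, Lancien, and Proch\'azka \cite{BLP}.
\end{remark}

\begin{proof}
(i) Suppose that $g_1,\ldots,g_{k-1}$ have been chosen along a branch. The set of vectors $x=\sum_{l<k}\alpha_lg_l$ with all $|\alpha_l|\leqslant1$ is compact. By Proposition \ref{potential}, we can choose the next vector $g_k$ of the branch so that
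$$\Psi(x+\alpha g_k)\geqslant\Psi(x)+c|\alpha|^q-c2^{-k-1}$$
for all such $x$ and all $|\alpha|\leqslant1$. If $\sum_k|\alpha_k|^q=1$, adding these inequalities gives
$$2\Bigl\|\sum_k\alpha_kg_k\Bigr\|^q\geqslant\Psi\Bigl(\sum_k\alpha_kg_k\Bigr)\geqslant c/2.$$

(ii) Each $\wsz_\ee(X)$ is finite. These numbers are unbounded as $\ee\to0$, because $\sigma_\ee(RB_X)\supset(R-\ee)B_X$ for $R>\ee$ in any infinite dimensional space. So $\wsz(X)=\omega$.

Fix $\ee<1/(2K)$, and let $(x_t)$ be the bush in $X_n$. We show by downward induction on $|t|$ that $x_t/2\in\kappa_\ee^{n-|t|}(B_X)$. This holds for $|t|=n$ by Lemma \ref{bush}. If it holds for the immediate successors of $t$, then convexity places $(x_t+(e_k,0))/2$ in $\kappa_\ee^{n-|t|-1}(B_X)$ whenever $G_k$ has parent $t$. These vectors are $1/(2K)$-separated and converge weakly to $x_t/2$, which completes the inductive step. Thus $0\in\kappa_\ee^n(B_X)$ for every $n$, and $\kappa_\ee^\omega(B_X)\neq\varnothing$.
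\end{proof}

\subsection{Midpoint convexity}

Following \cite{DKRRZ}, a norm is \emph{asymptotically midpoint uniformly convex} (AMUC) if the modulus obtained from $\overline\delta_X$ by replacing $\|x+\tau h\|$ with $\max\{\|x+\tau h\|,\|x-\tau h\|\}$ is positive for all $\tau>0$. Admitting such a norm is a second necessary condition for admitting an AUC norm. The two necessary conditions together are still not sufficient.

\begin{theorem}\label{midpoint}
There is $c'>0$ such that for all $x\in X_{00}$ and $h\in H(x)$,
$$\|x+h\|^q+\|x-h\|^q\geqslant2\|x\|^q+c'\|h\|^q.$$
In particular, the norm of $X$ is AMUC.
\end{theorem}

\begin{remark}
Whether every AMUC space has an equivalent AUC norm was asked in \cite{DKRRZ}. We understand that this has recently been answered in the negative by spaces whose weak Szlenk index exceeds $\omega$, and we claim no priority for that separation. What Theorem \ref{midpoint} adds is an example with finite index at every $\ee$.
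\end{remark}

\begin{proof}
By summation and density, it suffices to prove the inequality in $X_n$ for $x=P_mx$ and finitely supported $h\in H_m$, with a constant $c'\leqslant2$ independent of $n$. Fix $a,b\in c_{00}(T)$. Apply Lemma \ref{key} to $(h,a)$ and to $(-h,b)$. We obtain numbers $\Delta_a,\Delta_b$, two families of signs, and vectors $\xi_a=SQ_mJa^\circ$ and $\xi_b=SQ_mJb^\circ$. By Lemma \ref{key}(iii) and \eqref{copy},
\begin{equation}\label{cancel}
\|\xi_a+\xi_b\|_q\leqslant2K(\Delta_a+\Delta_b).
\end{equation}

Partition $F_m$ into three sets. Let $I_0$ consist of those $f$ at which the two signs agree. Put each remaining $f$ in $I_a$ if $|\bar a(f)|\leqslant|\bar b(f)|$, and in $I_b$ otherwise. Let
$$\mu=\sum_{f\in I_a}|\bar a(f)|+\sum_{f\in I_b}|\bar b(f)|.$$
Then $\|(\bar a+\bar b)/2\|_1=(\|\bar a\|_1+\|\bar b\|_1)/2-\mu$. By convexity of the terms of $\Theta$,
$$\Theta(\bar a,x)+\Theta(\bar b,x)\geqslant2\,\Theta\bigl((\bar a+\bar b)/2,x\bigr)+2\mu^q.$$
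Therefore
\begin{equation}\label{mid}
\Theta(a,x+h)+\Theta(b,x-h)\geqslant2\|x\|^q+2\mu^q+\Delta_a^q+\Delta_b^q.
\end{equation}

Each group $G_k$ with $k>m$ lies in a single fiber. For $I\subset F_m$, let $\xi_a^I$ be the restriction of $\xi_a$ to those $k$ for which this fiber lies over $I$, and define $\xi_b^I$ in the same way. Thus $\xi_a^I=SQ_mJ(a^\circ1_{r_m^{-1}(I)})$. By Lemma \ref{key}(i), $a^\circ$ has constant sign on each fiber and $\|a-a^\circ\|_1\leqslant\Delta_a$, so
$$\|a^\circ1_{r_m^{-1}(I_a)}\|_1\leqslant\mu+\Delta_a.$$
Lemma \ref{split}, \eqref{spread}, and Lemma \ref{key}(ii) now give
$$\|\xi_a^{I_a}\|_q\leqslant\Delta_a+\gamma(\mu+\Delta_a),\qquad\text{and likewise}\qquad\|\xi_b^{I_b}\|_q\leqslant\Delta_b+\gamma(\mu+\Delta_b).$$
Over $I_0$ the vectors $\xi_a$ and $\xi_b$ have the same signs, so $\|\xi_a^{I_0}\|_q\leqslant\|\xi_a+\xi_b\|_q$. Also $\|\xi_a^{I_b}\|_q\leqslant\|\xi_a+\xi_b\|_q+\|\xi_b^{I_b}\|_q$. Combining these estimates with \eqref{cancel}, we obtain
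$$\|h\|\leqslant2\Delta_a+\|\xi_a\|_q\leqslant C'(\mu+\Delta_a+\Delta_b),$$
where $C'$ depends only on $q$. Substitute this into \eqref{mid} and take the infimum over $a$ and $b$.
\end{proof}

\end{document}
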